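\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Sharp isoperimetry at the critical exponent]{A short proof of the sharp isoperimetric inequality on the Hamming cube at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The sharp square-root isoperimetric inequality of Durcik, Ivanisvili, Roos and Xie is given a short proof that can be checked by hand. Induction along a coordinate of small influence allows an elementary Bellman function, and a concavity principle reduces its two-point inequality to two inequalities in one variable. The sharp $L^1$ Poincar\'e inequality for Boolean-valued functions is recovered as well.
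\end{abstract}

\maketitle

\section{Introduction}
Consider a subset $A$ of $\{0,1\}^n$, where $n\ge1$. The function $h_A$ vanishes outside $A$, and at a vertex of $A$ it counts the neighbors that are not in $A$. We write $\mathbf{E}$ for the uniform average over the cube and $|A|$ for the uniform probability of $A$. This note gives a new proof of the following result.

\begin{thm}[Durcik--Ivanisvili--Roos--Xie \cite{DIRX26}]\label{thm:main}
If $|A|\le\frac12$, then
\begin{equation}\label{eqn:main}
\mathbf{E}\sqrt{h_A}\ge |A|\sqrt{\log_2(1/|A|)}.
\end{equation}
\end{thm}

Subcubes give equality, and Hamming balls rule out any dimension-free analogue for $\mathbf{E}h_A^\beta$ with $\beta<\frac12$. The first dimension-free bounds for $\mathbf{E}\sqrt{h_A}$ are due to Talagrand \cite{Tal93}, and Bobkov--G\"otze \cite{BG99} obtained a better constant. Sharp bounds for $\mathbf{E}h_A^\beta$ were found for $\beta\ge\log_2(3/2)$ by Kahn--Park \cite{KP20} and Beltran--Ivanisvili--Madrid \cite{BIM23}, and then for $\beta\ge0.50057$ by Durcik--Ivanisvili--Roos \cite{DIR24}.

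The proof in \cite{DIRX26}, which is the only earlier one we know of, is an induction on $n$. It rests on a two-point inequality for a Bellman function glued from three pieces, one of them a rescaled Gaussian isoperimetric profile. That inequality involves a maximum of two expressions and is needed for all $0\le x\le y\le1$. Its verification takes six cases, seven interval arithmetic computations, and several estimates from \cite{DIR24}.

We also use induction, with three changes. First, we choose the coordinate along which the cube is split, so that only pairs with $y-x\le\frac38$ occur. This device has appeared in work on noisy channels: Kramer--Saglam \cite{KS26} use it with the bound $\frac12$, and Chen--Watanabe--Yu \cite[Proposition 1]{CWY26} use it with the bound $\frac38$ and a three-dimensional base case, as we do, in a computer-assisted argument. Second, we find a Bellman function for this range that is given by one elementary formula. It needs neither the Gaussian profile nor the second expression in the maximum, which was introduced in \cite{KP20}. Third, we prove a concavity principle (Lemma \ref{lem:concave}) by which a two-point inequality need only be checked at the two extreme values of $y-x$.

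The proof of Theorem \ref{thm:main} below is self-contained. Its numerical content consists of evaluations of elementary functions at about fifteen points, all of which are listed.

\subsection*{Applications}
The Kahn--Park conjecture on cube partitions \cite[Conjecture 1.3]{KP20} and the balanced low-noise limit of the Hellinger conjecture are deduced in \cite[\S1]{DIRX26} from the case $|A|=\frac12$ of \eqref{eqn:main}, in a few lines each. The remaining application in that paper needs a bound for large sets, and our Bellman function is good enough for this too.

\begin{thm}[\cite{DIRX26}]\label{thm:poincare}
Every $f:\{0,1\}^n\to\{0,1\}$ satisfies
\[ \|\nabla f\|_1\ge\|f-\mathbf{E}f\|_1. \]
\end{thm}
The norms are taken with respect to $\mathbf{E}$, and $|\nabla f|^2(v)=\frac14\sum_{i=1}^n(f(v)-f(v\oplus e_i))^2$. The proof is in \S\ref{sec:poincare}.

\section{Preliminaries}

\subsection{Reduction to a two-point inequality}
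For a real function $F$ on an interval and points $x\le y$ of that interval, put $F_+=\max(F,0)$ and
\[ G[F](x,y)=\sqrt{(y-x)^2+F_+(y)^2}+F(x)-2F(\tfrac{x+y}2). \]
If $n\ge2$, fixing one coordinate splits $A$ into two sections $A_0,A_1\subset\{0,1\}^{n-1}$. We label them so that $x=|A_0|\le y=|A_1|$. Then $|A|=\frac{x+y}2$. Part (1) of the next lemma is the classical induction step \cite{Tal93,BG99}, and part (2) is the choice of coordinate mentioned above.

\begin{lemma}\label{lem:step}
\textup{(1)} If $\mathbf{E}\sqrt{h_{A_j}}\ge F(|A_j|)$ for $j=0,1$ and $G[F](x,y)\ge0$, then $\mathbf{E}\sqrt{h_A}\ge F(|A|)$.

\textup{(2)} If $n\ge4$, then the coordinate can be chosen so that $y-x\le\frac38$.
\end{lemma}

\begin{proof}
(1) On one facet $h_A=h_{A_1}+\mathbf{1}_{A_1\setminus A_0}$, and on the other $h_A\ge h_{A_0}$. Jensen's inequality for the Euclidean norm on $\mathbb{R}^2$ gives
\[ 2\,\mathbf{E}\sqrt{h_A}\ge\sqrt{|A_1\setminus A_0|^2+\big(\mathbf{E}\sqrt{h_{A_1}}\big)^2}+\mathbf{E}\sqrt{h_{A_0}}. \]
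Since $|A_1\setminus A_0|\ge y-x$, the right-hand side is at least $G[F](x,y)+2F(|A|)$.

(2) For coordinate $i$ we have $y-x=2\,\mathbf{E}(\mathbf{1}_A\chi_i)$, where $\chi_i(v)=\pm(-1)^{v_i}$ with a suitable sign. The sum of these numbers over $i=1,\dots,4$ is at most
\[ 2\,\mathbf{E}(\chi_1+\dots+\chi_4)_+=2\big(4\cdot\tfrac1{16}+2\cdot\tfrac4{16}\big)=\tfrac32. \qedhere \]
\end{proof}

We apply the lemma to two functions. The first is $L(x)=x\sqrt{\log_2(1/x)}$ on $[0,\frac12]$. The second is $B(x)=b(1-x)$ for $x\le1$, where
\begin{equation}\label{eqn:bdef}
b(z)=\tfrac13z(5-4z)-\tfrac12z\log(2z)+\delta(2z-1)
\end{equation}
and
\[ \delta=2^{-1/2}-1+\tfrac34\log\tfrac32=0.0112\ldots. \]
Here $\log$ is the natural logarithm, and $L(0)=0$, $b(0)=-\delta$ by continuity. The constant $\delta$ is chosen so that, like the cubic polynomial used in \cite{BIM23,DIR24,DIRX26}, the function $B$ satisfies
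\begin{equation}\label{eqn:interp}
B(\tfrac14)=L(\tfrac14)=2^{-3/2},\qquad B(\tfrac12)=L(\tfrac12)=\tfrac12.
\end{equation}

\begin{prop}[Two-point inequality]\label{prop:twopt}
We have
\begin{align}
G[L](x,y)&\ge0\quad\text{if }0\le x\le y\le\tfrac12,\label{eqn:twoptL}\\
G[B](x,y)&\ge0\quad\text{if }0\le x\le y\le1\text{ and }y-x\le\tfrac38.\label{eqn:twoptB}
\end{align}
\end{prop}
Both inequalities are proved in \S\ref{sec:twopt}. The first is already known \cite[Lemma 2.2]{BIM23}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first claim that every set $A$, of any measure, satisfies
\begin{equation}\label{eqn:isoB}
\mathbf{E}\sqrt{h_A}\ge B(|A|).
\end{equation}
The case $n=3$ is checked in \S\ref{sec:base}. It includes the cases $n=1,2$, since neither side changes when $A$ is replaced by $A\times\{0,1\}$. For $n\ge4$ the claim follows by induction from Lemma \ref{lem:step} and \eqref{eqn:twoptB}.

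By Lemma \ref{lem:LB} below, $B\ge L$ on $[\frac14,\frac12]$, so \eqref{eqn:main} holds when $\frac14\le|A|\le\frac12$. For the remaining sets we use induction on $n$ again, the case $n=1$ being trivial. If $|A|<\frac14$, then both sections in any coordinate have measure at most $\frac12$. Thus Lemma \ref{lem:step}\,(1) and \eqref{eqn:twoptL} complete the induction.
\end{proof}

\begin{rem}
The logarithmic term in \eqref{eqn:bdef} takes the place of the Gaussian profile. Since $B(1)<0$, the bound \eqref{eqn:isoB} says nothing when $|A|$ is very close to $1$, unlike the auxiliary bound in \cite{DIRX26}. This does not affect either theorem.
\end{rem}

\subsection{\texorpdfstring{Properties of the functions $L$ and $B$}{Properties of the functions L and B}}
With $\tau=\log(1/x)$, differentiation gives
\begin{equation}\label{eqn:Lder}
-L''(x)=\frac{2\tau+1}{4\sqrt{\log2}\;x\,\tau^{3/2}},\qquad -L(x)L''(x)=\frac1{\log2}\Big(\frac12+\frac1{4\tau}\Big),
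\end{equation}
\begin{equation}\label{eqn:bder}
b'(z)=\tfrac76+2\delta-\tfrac83z-\tfrac12\log(2z),\qquad -b''(z)=\tfrac83+\tfrac1{2z}.
\end{equation}

\begin{lemma}\label{lem:LB}
The functions $-1/L''$ on $(0,\frac12]$ and $-1/B''$ on $(-\infty,1)$ are positive and concave. Moreover, $B\ge L$ on $[\frac14,\frac12]$.
\end{lemma}

\begin{proof}
The claim about $B''$ holds because $-1/b''(z)=6z/(16z+3)$. The function $-1/L''$ is a positive multiple of $xg(\tau)$, where $g(\tau)=\tau^{3/2}/(2\tau+1)$. The second derivative of $xg(\tau)$ in $x$ is $(g''(\tau)-g'(\tau))/x$. This is negative, since for $\tau\ge\log2$,
\[ g'(\tau)=\frac{\sqrt{\tau}\,(2\tau+3)}{2(2\tau+1)^2}>0,\qquad \frac{g''(\tau)}{g'(\tau)}=\frac1{2\tau}+\frac2{2\tau+3}-\frac4{2\tau+1}<\frac1{2\tau}<1. \]

In particular $-L''$ is convex. Its values at $\frac14$ and $\frac12$ are $2.77\ldots$ and $2.48\ldots$, while $-B''\ge\frac{10}3$ between these points. So $B-L$ is concave on $[\frac14,\frac12]$, and it vanishes at both endpoints by \eqref{eqn:interp}.
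\end{proof}

\subsection{The three-dimensional cube}\label{sec:base}
Let $A\subset\{0,1\}^3$ have $j$ vertices. Then \eqref{eqn:isoB} follows from the table below, whose last row is computed from \eqref{eqn:bdef}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|ccccccccc}
j&0&1&2&3&4&5&6&7&8\\ \hline
8\,\mathbf{E}\sqrt{h_A}\ \ge&0&\sqrt3&2\sqrt2&1+2\sqrt2&4&4&4&3&0\\
8B(j/8)\ \le&0&1.61&2\sqrt2&3.64&4&3.91&3.32&2.13&0
\end{array}
\]
The middle row is clear for $j=0,1,2,7,8$. For $j=3$, at most one vertex of $A$ has two neighbors in $A$, because the cube has no triangles.

For the other entries, note that a ball of radius one has four vertices, and that two such balls with different centers cover at least six. If $j=4$, then either $h_A\ge1$ on all of $A$, or $A$ is a ball and $8\,\mathbf{E}\sqrt{h_A}=3\sqrt2>4$. If $j=5$, then $A$ contains at most one ball, so $h_A\ge1$ at four or more vertices. If $j=6$, then the balls around the two missing vertices cover at least four vertices of $A$, and $h_A\ge1$ at each of them.

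\subsection{A concavity principle}
Let $F$ be continuous on a compact interval $I$ and of class $C^2$ in its interior. Assume that $p=-4/F''$ is positive and concave in the interior. For $x<y$ in $I$ set
\[ \kappa(x,y)=\frac{2F(\frac{x+y}2)-F(x)-F(y)}{(y-x)^2}>0,\qquad \Lambda(x,y)=\frac1{\kappa(x,y)}-(y-x)^2\kappa(x,y). \]
Writing $d=y-x$, we have $2F(\frac{x+y}2)-F(x)=F(y)+\kappa d^2$ and
\[ d^2+t^2-(t+\kappa d^2)^2=\kappa d^2(\Lambda-2t) \]
for all real $t$. Taking $t=F_+(y)$ shows that $G[F](x,y)\ge0$ follows from
\begin{equation}\label{eqn:crit}
\Lambda(x,y)\ge2F_+(y),
\end{equation}
and that the two conditions are equivalent when $F(y)\ge0$.

\begin{lemma}\label{lem:concave}
The function $\Lambda$ is jointly concave in $(x,y)$. Consequently, if $y$ is an interior point of $I$ with $-F(y)F''(y)\le2$, and \eqref{eqn:crit} holds at some $x=x_0<y$, then $G[F](x,y)\ge0$ for all $x\in[x_0,y]$.
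\end{lemma}

\begin{proof}
By continuity it suffices to prove concavity for interior points $x<y$. Let $U$ be the mean of two independent uniform random variables on $[0,1]$, and let $P=p(x+U(y-x))$. For each value of $U$, this is a concave function of $(x,y)$. The integral formula for a second difference reads $\kappa=\mathbf{E}_U(1/P)$. Therefore
\[ \frac1\kappa=\min_{V}\mathbf{E}_U(V^2P),\qquad (y-x)^2\kappa=\mathbf{E}_U\max_{t\in\mathbb{R}}\big(2t(y-x)-t^2P\big), \]
where $V$ ranges over bounded functions of $U$ with mean $1$. The first formula is the Cauchy--Schwarz inequality, with equality for $V=1/(\kappa P)$. These formulas show that $1/\kappa$ is concave and $(y-x)^2\kappa$ is convex, so $\Lambda$ is concave.

As $x$ increases to $y$, the value $\Lambda(x,y)$ tends to $p(y)$, and $p(y)\ge2F_+(y)$ by hypothesis. Concavity now gives \eqref{eqn:crit} for all $x\in[x_0,y)$. The case $x=y$ is trivial.
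\end{proof}

The condition $-FF''\le2$ is the infinitesimal form of the two-point inequality; see \cite[Remark 2.4]{DIR24}.

\section{Proof of the two-point inequality}\label{sec:twopt}
We now prove Proposition \ref{prop:twopt}. By Lemma \ref{lem:LB}, we may apply Lemma \ref{lem:concave} to $L$ on $[0,\frac12]$ with $x_0=0$, and to $B$ on $[-1,1]$ with $x_0=y-\frac38$. Endpoint values of $y$ are covered by the continuity of $G$. It remains to check the two hypotheses of Lemma \ref{lem:concave} for each function.

\subsection{\texorpdfstring{Case $L$}{Case L}}
Since $\tau\ge\log2>\frac12$, formula \eqref{eqn:Lder} gives $-LL''<1/\log2<2$. Also,
\[ G[L](0,y)=y\sqrt{1+\log_2(1/y)}-y\sqrt{\log_2(2/y)}=0, \]
so \eqref{eqn:crit} holds at $x=0$. This proves \eqref{eqn:twoptL}.

\subsection{\texorpdfstring{Case $B$: the diagonal}{Case B: the diagonal}}
We show that $\Phi(z)=-b(z)b''(z)=(\frac83+\frac1{2z})b(z)$ is less than $2$ for all $z>0$. This function is concave, because $\delta>\frac5{576}$ and
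\[ -z^3\Phi''(z)=\tfrac{64}9z^3+\tfrac43z^2-\tfrac14z+\delta=\tfrac1{576}(16z-1)^2(16z+5)+\delta-\tfrac5{576}. \]
From $b(\frac13)=0.4712\ldots$ and $b'(\frac13)=0.5029\ldots$ we get
\[ \Phi(\tfrac13)=\tfrac{25}6b(\tfrac13)<1.97,\qquad \Phi'(\tfrac13)=\tfrac{25}6b'(\tfrac13)-\tfrac92b(\tfrac13)\in(-0.03,0). \]
The tangent line at $\frac13$ therefore gives $\Phi(z)<1.98$ for all $z>0$.

\subsection{\texorpdfstring{Case $B$: $y-x=\frac38$}{Case B: distance 3/8}}
Put $z=1-y\in[0,1]$ and $\lambda(z)=\Lambda(y-\frac38,y)$. We must show that $\lambda\ge2b_+$. Both $\lambda$ and $b$ are concave, so we compare chords of $\lambda$ with tangents of $2b$.

For $0\le r\le1$ let
\begin{equation}\label{eqn:psi}
\begin{split}
\psi(r)&=(1+r)\log(1+r)+(1-r)\log(1-r)\\
&=\sum_{k\ge1}\frac{r^{2k}}{k(2k-1)}\le r^2+\tfrac16r^4+\tfrac29r^6.
\end{split}
\end{equation}
The inequality holds because the coefficients with $k\ge3$ sum to $2\log2-\frac76<\frac29$. Take $r=3/(16z+3)$, so that the points $z$ and $z+\frac38$ equal $\frac3{16r}(1\mp r)$. Then \eqref{eqn:bdef} gives
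\[ \kappa(y-\tfrac38,y)=\frac23\Big(1+\frac{\psi(r)}r\Big),\qquad \lambda=\frac1\kappa-\frac9{64}\kappa. \]
Since $\psi(r)/r$ increases with $r$, the function $\lambda$ increases with $z$. At $z=0,\frac14,\frac7{16}$ we have $r=1,\frac37,\frac3{10}$, and \eqref{eqn:psi} shows that $\kappa$ is less than $1.6$, $0.965$, $0.871$, respectively. Hence
\begin{equation}\label{eqn:nodes}
\lambda(0)>0.4,\qquad\lambda(\tfrac14)>0.9,\qquad\lambda(\tfrac7{16})>1.025.
\end{equation}
In particular, $\lambda$ is positive.

By \eqref{eqn:bder}, the tangent line at a point $w>0$ gives the bound
\[ 2b(z)\le\tfrac83w^2+w-2\delta+\big(\tfrac73+4\delta-\tfrac{16}3w-\log(2w)\big)z. \]
Choosing $w=\frac14,\frac38,\frac12$ and rounding the coefficients up, we obtain
\[ 2b(z)\le\min\big(0.4+2z,\ \ 0.73+0.67z,\ \ 1.145-0.28z\big). \]
By \eqref{eqn:nodes} and the concavity of $\lambda$, the first of these lines lies below $\lambda$ on $[0,\frac14]$, and the second lies below $\lambda$ on $[\frac14,\frac7{16}]$. For $z\ge\frac7{16}$ the third is less than $1.025$, which is less than $\lambda(z)$. Thus $\lambda\ge2b_+$ on $[0,1]$. This completes the proof of \eqref{eqn:twoptB}, and with it the proof of Theorem \ref{thm:main}.\qed

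\section{Proof of the Poincar\'e inequality}\label{sec:poincare}
Write $f=\mathbf{1}_A$. Replacing $f$ by $1-f$ if necessary, we may assume $x=|A|\le\frac12$. Since $2|\nabla f|=\sqrt{h_A}+\sqrt{h_{A^c}}$ and $\|f-\mathbf{E}f\|_1=2x(1-x)$, Theorem \ref{thm:poincare} amounts to
\begin{equation}\label{eqn:poincare}
\mathbf{E}\sqrt{h_A}+\mathbf{E}\sqrt{h_{A^c}}\ge4x(1-x).
\end{equation}

\subsubsection*{Case I: $x\in[0,\frac1{40}]$}
Bobkov and G\"otze \cite{BG99} proved that $\mathbf{E}\sqrt{h_S}\ge\sqrt3\,|S|(1-|S|)$ for every $S\subset\{0,1\}^n$. Apply this to $A^c$ and Theorem \ref{thm:main} to $A$. Then \eqref{eqn:poincare} follows from $\sqrt{\log_240}+\sqrt3>2.3+1.7=4$.

\subsubsection*{Case II: $x\in[\frac1{40},\frac12]$}
Let $t=1-2x\in[0,0.95]$. In this range $\frac16t^2+\frac29t^4<\frac13$, so $\psi(t)\le\frac43t^2$ by \eqref{eqn:psi}. By \eqref{eqn:isoB}, the left-hand side of \eqref{eqn:poincare} is at least
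\[ B(x)+B(1-x)=1-\tfrac23t^2-\tfrac14\psi(t)\ge1-t^2=4x(1-x). \]
This proves Theorem \ref{thm:poincare}.\qed

\end{document}
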